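\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{MTheorem}{Theorem}
\newtheorem*{MProposition}{Main Proposition}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\title[Countably many ergodic components near identity]
{A short construction of a hyperbolic diffeomorphism with countably
many ergodic components near identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Talitskaya proved that on some compact four dimensional manifold
the identity is a $C^1$ limit of smooth volume preserving diffeomorphisms
with nonzero Lyapunov exponents and infinitely many ergodic components.
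We give a short proof, based on one explicit perturbation of a small time
map of a suspension flow. It works in every dimension at least three and
in every $C^r$ topology.
\end{abstract}

\maketitle

\section{Introduction}

A smooth volume preserving diffeomorphism of a compact manifold is called
hyperbolic if almost every point has no zero Lyapunov exponent. By a 1977
theorem of Pesin (\cite{P1}), the ergodic components of such a map form
a finite or countable family (mod 0). Dolgopyat, Hu and Pesin gave the first
example in which the family is infinite (\cite{DHP}). In 2006 Hu and
Talitskaya showed that on a suitable four dimensional manifold there are
such examples arbitrarily $C^1$ close to the identity (\cite{HT}). The purpose
of this paper is to give a short proof of their theorem.

Both constructions cut the manifold into infinitely many invariant layers
and perturb the map on each layer. In \cite{DHP} the unperturbed map is
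$A\times\id$, where $A$ is an Anosov automorphism and $\id$ acts on a circle.
It has one zero exponent, but it is far from the identity. In \cite{HT} the
automorphism is replaced by a small time map of a geodesic flow, and the flow
direction gives a second zero exponent. Most of the work there is caused by
the resulting two dimensional center. Three perturbations are made,
accessibility relies on closed orbits found by symbolic dynamics, and the last
exponent is removed by rotations along a Rokhlin tower.

Our starting point is that the extra circle is unnecessary, because the layers
can be cut along the flow direction itself. Let $G$ be the time $1/n$ map of the
suspension flow over $A$. It is close to the identity, it permutes $n$ slabs
cyclically, and its return map to each slab is $A\times\id$. So we put all
the layers inside one slab, and only one zero exponent has to be removed.

It remains to make $A\times\id$ ergodic and hyperbolic on a layer. In dimension
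three this is done in \cite{DHP} with two perturbations. We do it from the
beginning, in every dimension, with the flow of a single vector field.
Accessibility follows by lifting to the universal cover and following
one point through four maps. The central exponent is found from a second order
expansion, whose only delicate term vanishes by orthogonality of characters.
Apart from the theorems of Birkhoff and Oseledets, the results from dynamics
that we quote are the three general facts listed in Section~\ref{S:PH}. The last
of them is a form of the Pugh--Shub ergodicity criterion (\cite{PS}), on which
\cite{HT} also relies.

Several of the ideas come from earlier work. Our vector field is a global
version of the one used for ergodicity in \cite{DHP} and \cite{HT}, which also
pushes one central segment and leaves another at rest. The second order
expansion is due to Shub and Wilkinson (\cite{SW}), and was put in general form
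by Ruelle (\cite{R}). Lemma~\ref{L:interval} is a variant of Brin's
quadrilateral argument. Hammerlindl (\cite{H}) classified the ergodic
decompositions of a family of partially hyperbolic maps of mapping tori.
Cyclically permuted layers like ours appear in his classification, and he notes
that they can be realized. He also studies accessibility through the group
generated by a lift and the deck transformations, as we do in
Lemma~\ref{L:access}. Obtaining given dynamics as a return map of a map near the
identity is a familiar device; see Berger, Gourmelon and Helfter (\cite{BGH})
and the references there.

Among the later results near the identity, the closest is that of Chen, Hu and
Yang (\cite{CHY}). They obtain hyperbolic maps with infinitely many Bernoulli
components, $C^r$ close to the identity, on every compact connected manifold of
dimension at least five. Their proof uses Katok's map, a nonuniformly hyperbolic
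flow built from it, and pointwise partial hyperbolicity, and it does not cover
dimensions three and four. Suspension flows, multiplied by an additional factor,
are the starting point in \cite{HPT} and \cite{C}, where the aim is to keep zero
exponents on a set of positive volume.

\section{Statement of Results}

\begin{MTheorem}
Let $m\ge 2$. There is a closed connected Riemannian manifold $M$ of dimension
$m+1$, with Riemannian volume $\mu$, which for every integer $r\ge1$ and every
$\delta_0>0$ carries a $C^\infty$ diffeomorphism $f$ such that:
\begin{enumerate}
\item the $C^r$ distance from $f$ to the identity is at most $\delta_0$;
\item $\mu$ is invariant under $f$;
\item all Lyapunov exponents of $f$ are nonzero at $\mu$-almost every point;
\item there are infinitely many disjoint nonempty open invariant sets
$U_1,U_2,\dots$, whose union has full measure, such that $f$ is ergodic on each
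of them.
\end{enumerate}
\end{MTheorem}

The theorem of \cite{HT} is the case $m=3$, $r=1$. Its statement leaves the
manifold free. Ours is a mapping torus, and not the product used in the proof
there.

\section{Construction}

Let $A$ be the automorphism of $\T^m=\R^m/\Z^m$ given by
$$
A(x_1,\dots,x_m)=(x_2,\dots,x_m,\ x_1+4x_m).
$$
Its characteristic polynomial $t^m-4t^{m-1}-1$ has a root $\eta\in(4,5)$, and
by Rouch\'e's theorem the other $m-1$ roots lie in the open unit disk. Hence
$$
\R^m=\R e\oplus V,\qquad e=(1,\eta,\dots,\eta^{m-1}),\qquad Ae=\eta e,
$$
where $V$ is the contracting subspace of $A$.

Let $M$ be the quotient of $\T^m\times\R$ by the identification
$(x,t+1)\sim(Ax,t)$, and let $g^s(x,t)=(x,t+s)$ be the suspension flow.
Since $|\det A|=1$, the measure $dx\,dt$ descends to a smooth flow invariant
measure $\mu$ on $M$. Take any Riemannian metric on $M$ and multiply it by a
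positive function so that its volume is $\mu$.

Fix $n\ge2$ so large that $G=g^{1/n}$ is within $\delta_0/2$ of the identity in
the $C^r$ distance. Note that $G^n(x,t)=(Ax,t)$. We cut the slab $0<t<1/n$ into
the layers
$$
N_k=\T^m\times\bigl(2^{-k}/n,\ 2^{-k+1}/n\bigr),\qquad k=1,2,\dots,
$$
and define $L_k:\T^m\times(0,1)\to N_k$ by $L_k(x,z)=(x,\,2^{-k}(1+z)/n)$.

The Main Proposition in the next section provides a number $\e_0>0$ and a smooth
divergence free vector field $X$ on $\T^m\times[0,1]$, vanishing to infinite
order on the boundary, with the following property. If $h_\e$ is the flow of
$X$, then $P_\e=(A\times\id)\circ h_\e$ is ergodic and hyperbolic for all
$0<\e\le\e_0$.

Let $X_k$ be equal to $(L_k)_*X$ on $N_k$ and to zero elsewhere. This is a
$C^\infty$ vector field on $M$, and it is divergence free because $L_k$ has
constant Jacobian. Given $\delta>0$, choose $\e_k\in(0,\e_0]$ with
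$\e_k\|X_k\|_{C^{r+k}}\le 2^{-k}\delta$. The series $Y=\sum_k\e_kX_k$ then
converges with all its derivatives, so $Y$ is a $C^\infty$ divergence free
vector field, and $\|Y\|_{C^{r+1}}\le\delta$. Let $h$ be its time one map, and put
$$
f=G\circ h.
$$
This is a $C^\infty$ diffeomorphism which satisfies (2), and it satisfies (1) if
$\delta$ is small.

The map $h$ preserves each $N_k$, where it equals $L_kh_{\e_k}L_k^{-1}$, and it
is the identity outside the layers. In particular, it is the identity on
$G^jN_k$ for $0<j<n$. Therefore $f$ permutes the sets
$N_k,GN_k,\dots,G^{n-1}N_k$ cyclically, and
\begin{equation}\label{f:return}
f^n|_{N_k}=G^n\circ h|_{N_k}=L_k\circ P_{\e_k}\circ L_k^{-1}.
\end{equation}
The sets $U_k=\bigcup_{j=0}^{n-1}G^jN_k$ are open, invariant and disjoint, and
they cover $M$ except for countably many tori $\{t=\mathrm{const}\}$. If
$B\subset U_k$ is a measurable invariant set, then by \eqref{f:return} the set
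$B\cap N_k$ has zero or full measure in $N_k$, and so $B$ has zero or full measure
in $U_k$. This gives (4). By \eqref{f:return} again, the Lyapunov exponents of $f$
on $U_k$ are those of $P_{\e_k}$ divided by $n$, which gives (3). Thus the Theorem
follows from the Main Proposition.

\section{Main Proposition}

We identify the ends of $[0,1]$ and work on the torus $N=\T^m\times(\R/\Z)$,
with coordinates $w=(x,z)$ and Lebesgue measure $\nu$. Put $S=A\times\id$.

\begin{MProposition}
There are a $C^\infty$ divergence free vector field $X$ on $N$, with flow $h_\e$,
and a number $\e_0>0$ such that:
\begin{enumerate}
\item $X$ and all its derivatives vanish on the torus $\{z=0\}$;
\item for $0<\e\le\e_0$, the map $P=P_\e=S\circ h_\e$ is ergodic with respect
to $\nu$;
\item for $0<\e\le\e_0$, all Lyapunov exponents of $P$ are nonzero
$\nu$-almost everywhere.
\end{enumerate}
\end{MProposition}

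\begin{proof}
Put
$$
\phi(t)=(1-\cos2\pi t)\sin 2\pi t,\qquad
\xi(z)=\exp\Bigl(-\frac1{z(1-z)}\Bigr)\ \text{ for } 0<z<1,
$$
with $\xi(0)=\xi(1)=0$. We regard $e$ as a constant vector field on $N$ and
define
$$
X(x,z)=\phi(x_1)\xi'(z)\,e-\phi'(x_1)\xi(z)\,\partial_z .
$$
Then (1) holds. The first coordinate of $e$ is $1$, so
$\operatorname{div}X=\phi'\xi'-\phi'\xi'=0$. Since
$\phi(0)=\phi'(0)=\phi(1/2)=0$ and $\phi'(1/2)=-4\pi$, we have
\begin{equation}\label{f:segments}
X=0\ \text{ if } x_1=0,\qquad
X=4\pi\xi(z)\,\partial_z\ \text{ if } x_1=\pm1/2 .
\end{equation}

The map $S$ is partially hyperbolic, with stable, central and unstable bundles
$V$, $\R\partial_z$ and $\R e$. By Property 1) in Section~\ref{S:PH}, $P$ is
partially hyperbolic for small $\e$, and its bundles $E^s$, $E^c$, $E^u$ converge
uniformly to those of $S$ as $\e\to0$.

The field $X$ takes its values in the constant plane
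$E=\R e\oplus\R\partial_z$. Integrating it along its orbits, we get
\begin{equation}\label{f:flow}
h_\e(w)=w+u_\e(w)\,e+v_\e(w)\,\partial_z,
\end{equation}
where $u_\e$ and $v_\e$ are smooth real valued functions on $N$. So $Dh_\e$
preserves $E$ and induces the identity on $\R^{m+1}/E$. Since $\det Dh_\e=1$, it
follows that
\begin{equation}\label{f:det}
DP(E)=E,\qquad \det (DP|_E)=\eta .
\end{equation}
Moreover, $DP$ acts on $\R^{m+1}/E$ as $A$ acts on $V$. Hence every vector outside
$E$ grows without bound under backward iteration, and therefore $E^u\subset E$.

From these properties we deduce (2) in Proposition~\ref{P:erg} and (3) in
Proposition~\ref{P:hyp}.
\end{proof}

\section{Ergodicity}

Lift the stable and unstable foliations of $P$ to the universal cover
$\R^m\times\R$. The {\it accessibility class} of a point of the cover is the set
of points that can be reached from it by a path made of finitely many arcs, each
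lying in a lifted stable or unstable leaf. The classes are path connected and
form a partition. They are permuted by the integer translations and by every lift
of $P$. We write
$$
\tilde N=\R^m\times(0,1),\qquad J_y=\{y\}\times(0,1)\quad\text{for } y\in\R^m .
$$
Throughout this section $\e>0$ is small.

\begin{Proposition}\label{P:erg}
The map $P$ is ergodic with respect to $\nu$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:access} below, any two points of the full measure set
$\T^m\times(0,1)$ are joined by a path made of stable and unstable arcs. Since
$\dim E^c=1$, Property 3) in Section~\ref{S:PH} applies.
\end{proof}

\begin{Lemma}\label{L:interval}
The set $\tilde N$ is a union of accessibility classes. For every class
$\cA\subset\tilde N$ and every $y\in\R^m$, the set $\cA\cap J_y$ is nonempty and
connected.
\end{Lemma}

\begin{proof}
A lifted stable leaf is complete, and its tangent spaces are uniformly close to
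$V$. Its projection to $V$ along $E$ is thus a local diffeomorphism whose
derivative has uniformly bounded inverse. So the projection is a covering, and
hence a diffeomorphism onto $V$. In other words, each stable leaf meets each plane
parallel to $E$ exactly once, and transversally. Since $E^u\subset E$, each
unstable leaf lies in one of these planes. By the same argument it meets each
line parallel to $\partial_z$ in that plane exactly once, and transversally
within the plane.

Along the invariant torus $\{z=0\}$ we have $DP=DS$, so $E^s=V$ and $E^u=\R e$
there. By Property 2) in Section~\ref{S:PH}, the hyperplanes $z=0$ and $z=1$ are
unions of stable leaves and also of unstable leaves. The same is then true of the
region $\tilde N$ between them, which proves the first claim.

Given $w\in\tilde N$, follow its stable leaf to the plane containing $J_y$, and
then follow the unstable leaf to $J_y$. Call the end point $\pi(w)$. Both
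intersections are unique and transverse, and the foliations are continuous, so
$\pi:\tilde N\to J_y$ is continuous. It keeps every point in its class and is the
identity on $J_y$. Hence $\cA\cap J_y=\pi(\cA)$, which is nonempty and connected.
\end{proof}

\begin{Lemma}\label{L:access}
The set $\tilde N$ is a single accessibility class.
\end{Lemma}

\begin{proof}
Let $\tilde P$ be the lift of $P$ given by the time $\e$ map of the lifted field
$X$, followed by the linear map $A\times\id$. By \eqref{f:segments}, $\tilde P$
fixes every point of $J_0$. Every class in $\tilde N$ meets $J_0$ by
Lemma~\ref{L:interval}, so $\tilde P$ maps every such class onto itself.

Let $p=(1/2,\dots,1/2)$, and let $T$ be the translation of the $x$ coordinate by
the integer vector $p+Ap=(1,\dots,1,3)$. Since $T$ permutes the classes in
$\tilde N$, the conjugate $T\tilde PT^{-1}$ also maps each of them onto itself,
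and so does $Q=T\tilde PT^{-1}\tilde P$.

Let $\psi:(0,1)\to(0,1)$ be the time $\e$ map of the equation
$\dot z=4\pi\xi(z)$. By \eqref{f:segments}, $Q$ acts on $J_p$ as follows:
$$
(p,z)\overset{\tilde P}{\longmapsto}(Ap,\psi(z))
\overset{T^{-1}}{\longmapsto}(-p,\psi(z))
\overset{\tilde P}{\longmapsto}(-Ap,\psi^2(z))
\overset{T}{\longmapsto}(p,\psi^2(z)).
$$
By Lemma~\ref{L:interval}, every class $\cA\subset\tilde N$ therefore meets $J_p$
in a nonempty interval which is invariant under $\psi^2$ and $\psi^{-2}$. Since
$\xi>0$ on $(0,1)$, we have $\psi^{k}(z)\to1$ and $\psi^{-k}(z)\to0$ as
$k\to\infty$, for every $z\in(0,1)$. So this interval is the whole of $J_p$. Thus
all classes in $\tilde N$ contain $J_p$, and they coincide.
\end{proof}

\section{Hyperbolicity of the Map $P$}

\begin{Proposition}\label{P:hyp}
For all small $\e>0$, the map $P$ has $m-1$ negative and two positive Lyapunov
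exponents at $\nu$-almost every point. The smaller positive exponent is
$$
\lambda^c=\frac{\e^2}{2}\int_N\bigl(\phi'(x_1)\xi'(z)\bigr)^2\,d\nu+o(\e^2).
$$
\end{Proposition}

\begin{proof}
By Proposition~\ref{P:erg} the exponents are constant almost everywhere. The
splitting $TN=E^s\oplus E$ is invariant, and the $m-1$ exponents on $E^s$ are
negative. One of the two exponents on $E$ is the exponent $\lambda^u>0$ of $E^u$.
By \eqref{f:det} the other is $\lambda^c=\log\eta-\lambda^u$. It suffices to
prove the formula for $\lambda^c$, since the integral in it is positive. All error
terms below are uniform on $N$.

In the basis $(e,\partial_z)$ we have
$$
Dh_\e|_E=\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\e\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}+O(\e^2),
$$
where
$$
\alpha=\phi'(x_1)\xi'(z),\qquad \beta=\phi(x_1)\xi''(z),\qquad
\gamma=-\phi''(x_1)\xi(z).
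$$
For small $\e$ the bundle $E^u$ is spanned by $e+\sigma\partial_z$, where
$\sigma=\sigma_\e$ is a continuous function with $|\sigma|\le1$. The image of this
vector under $DP$ is $\eta(a+b\sigma)e+(c+d\sigma)\partial_z$. The invariance of
$E^u$ gives
\begin{equation}\label{f:slope}
\eta\cdot\sigma\circ P=\frac{c+d\sigma}{a+b\sigma},
\end{equation}
and Birkhoff's theorem gives $\lambda^u=\int_N\log\bigl(\eta(a+b\sigma)\bigr)d\nu$.
That is,
\begin{equation}\label{f:exponent}
\lambda^c=-\int_N\log(a+b\sigma)\,d\nu .
\end{equation}

The right side of \eqref{f:slope} is $\sigma+O(\e)$. Taking suprema and using
$\eta>1$, we get $\sigma=O(\e)$. With this bound, \eqref{f:slope} becomes
$\eta\cdot\sigma\circ P=\sigma+\e\gamma+O(\e^2)$, and iterating backward we obtain
\begin{equation}\label{f:series}
\sigma=\e\sum_{k=1}^\infty\eta^{-k}\,\gamma\circ P^{-k}+O(\e^2).
\end{equation}
Since $a-1=\e\alpha+O(\e^2)$ and $b\sigma=O(\e^2)$, Taylor's formula gives
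\begin{equation}\label{f:taylor}
\log(a+b\sigma)=(a-1)+b\sigma-\tfrac12\e^2\alpha^2+O(\e^3).
\end{equation}

By \eqref{f:flow}, $a-1$ is the derivative of $u_\e$ along the constant field $e$.
So its integral over $N$ is exactly zero. Next, $P^{-k}\to S^{-k}$ uniformly as
$\e\to0$ for each fixed $k$. By \eqref{f:series} and dominated convergence,
$$
\lim_{\e\to0}\frac1{\e^2}\int_N b\sigma\,d\nu
=\sum_{k=1}^\infty\eta^{-k}\int_N\beta\cdot(\gamma\circ S^{-k})\,d\nu .
$$
We claim that every term of this series is zero. Let $\ell_k(x)$ be the first
coordinate of $A^{-k}x$. Then
$$
\int_N\beta\cdot(\gamma\circ S^{-k})\,d\nu
=-\int_0^1\xi''\xi\,dz\cdot\int_{\T^m}\phi(x_1)\,\phi''(\ell_k(x))\,dx .
$$
The linear form $\ell_k$ has integer coefficients. It is not a multiple of the
form $x_1$, because the factor would be $\ell_k(e)=\eta^{-k}$, which is not an
integer. Both $\phi$ and $\phi''$ are trigonometric polynomials without constant
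term. Hence the Fourier expansions of $\phi(x_1)$ and $\phi''(\ell_k(x))$ have no
character in common, and the last integral vanishes, as claimed.

Thus $\int_N b\sigma\,d\nu=o(\e^2)$. Substituting \eqref{f:taylor} into
\eqref{f:exponent}, we conclude that
$\lambda^c=\frac12\e^2\int_N\alpha^2\,d\nu+o(\e^2)$.
\end{proof}

\section{Properties of partially hyperbolic diffeomorphisms}\label{S:PH}

A diffeomorphism $F$ of a closed manifold is {\it partially hyperbolic} if there
are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ of the tangent
bundle into nonzero subbundles and a Riemannian metric such that
$$
\|DFv^s\|<\min\{1,\|DFv^c\|\},\qquad \|DFv^u\|>\max\{1,\|DFv^c\|\}
$$
for all unit vectors $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ based at the same
point. The following facts were used above.

\smallskip
1) Partial hyperbolicity is a $C^1$ open condition, and the splitting depends
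continuously on $F$, uniformly in the base point (see \cite{HPS}, \cite{P2}).

\smallskip
2) The bundles $E^s$ and $E^u$ are tangent to invariant continuous foliations with
complete $C^1$ leaves, the stable and unstable foliations. A $C^1$ curve tangent
to one of these bundles lies in a single leaf of the corresponding foliation (see
\cite{HPS}, \cite{P2}).

\smallskip
3) Let $F$ be $C^2$, volume preserving and partially hyperbolic, with
$\dim E^c=1$. Suppose that any two points of some set of full measure can be
joined by a path made of finitely many arcs, each lying in a stable or an unstable
leaf. Then $F$ is ergodic (\cite{BW}, Corollary 0.2; see also \cite{RRU}).

\end{document}
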